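\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\begin{document}

{\Large\bfseries Orthospectrum identities on hyperbolic manifolds without boundary}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove identities of Bridgeman--Kahn and Basmajian type for every closed or cusped hyperbolic manifold, in every dimension. No totally geodesic hypersurface is required. The coefficients are integers, given by the M\"obius function of a semigroup.

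\tableofcontents

\section{Introduction}

Several basic invariants of a hyperbolic manifold can be written as infinite series in which each term is a fixed function of the length of a geodesic. Let $M$ be a compact hyperbolic $n$-manifold with non-empty totally geodesic boundary. Basmajian \cite{Bas} proved that
$$
\Vol(\partial M)=\sum_{\alpha} b_n(\ell(\alpha)),
$$
where $\alpha$ ranges over the oriented orthogeodesics and $b_n(\ell)$ is the volume of a ball of radius $\log\coth(\ell/2)$ in $\Hyp^{n-1}$. Bridgeman \cite{Bri}, for $n=2$, and Bridgeman and Kahn \cite{BK}, for all $n$, found a function $F_n$ such that
$$
\Vol(M)=\sum_{\alpha}F_n(\ell(\alpha)).
$$
The proof cuts geodesics where they meet the boundary and sorts the resulting arcs by homotopy class. Calegari \cite{Cal} gave another decomposition, which leads to the same function \cite{MM}. Vlamis and Yarmola \cite{VY} allowed the boundary to have cusps. See \cite{BT} for a survey.

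On surfaces one can do without geodesic boundary. McShane's identity \cite{McS} needs only a cusp, and so do the identities over prime orthogeodesics of Basmajian, Parlier and Tan \cite{BPT}. Luo and Tan \cite{LT} obtained an identity for closed surfaces by stopping a geodesic when it first crosses itself.

These methods rely on dimension two. In higher dimensions a typical geodesic never crosses itself, and $M$ need not contain any finite-volume totally geodesic hypersurface to cut along. There are McShane-type formulas for the cusp shapes of certain fibered $3$-manifolds \cite{Bow,AMS}. To our knowledge, however, it has remained open whether the volume of an arbitrary closed hyperbolic manifold of dimension at least three is given by an identity of the above kind.

We show that it is, provided the terms are counted with integer multiplicities. The boundary is replaced by the two hyperplanes perpendicular to a long geodesic arc at its ends. Their translates cross one another, and this causes two problems.

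First, the regions of the unit tangent bundle that lie between two such hyperplanes overlap. The overlaps have complicated shapes, but we never have to measure them. We order the lifts of the arc by nesting, and show that the M\"obius function of this order cancels the overlaps exactly.

Second, a M\"obius function can grow exponentially, so the series might diverge. We prove that it converges absolutely by showing that failures of nesting are rare enough.

\subsection{Main results}

Throughout, $M=\Gamma\backslash\Hyp^n$ is a complete hyperbolic manifold of finite volume without boundary, and $n\ge2$. We fix any unit vector $v\in T^1\Hyp^n$, with base point $o$.

\begin{definition}[Nesting semigroup]\label{def:semigroup}
For $r>0$, let $P^-,P^0,P^+$ be the hyperplanes perpendicular to the geodesic of $v$ at times $-r/2,\,0,\,r/2$. Let $A\subset\partial\Hyp^n$ be the open round ball cut off by $P^-$ that contains the backward endpoint of $v$. Let $B$ be the one cut off by $P^+$ that contains the forward endpoint. The \emph{nesting semigroup} is
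$$
\Gamma^+=\{\gamma\in\Gamma:\ A\subset\gamma A,\ \ \gamma B\subset B\}.
$$
The \emph{ortholength} of $\gamma\in\Gamma^+$ is $\ell(\gamma)=\dist(P^-,\gamma P^+)$.
\end{definition}

Thus $\ell(1)=r$, and $\ell(\gamma)\ge r$ is the length of the common perpendicular of two hyperplanes. If both $\gamma$ and $\gamma^{-1}$ lie in $\Gamma^+$, then $\gamma$ preserves $A$ and $B$. It then fixes $o$, so $\gamma=1$. We can therefore define a left-invariant partial order on $\Gamma$ by
$$
a\le b\quad\Longleftrightarrow\quad a^{-1}b\in\Gamma^+\quad\Longleftrightarrow\quad aA\subset bA\ \text{ and }\ bB\subset aB .
$$

\begin{definition}[Primes and the M\"obius function]\label{def:mobius}
An element of $\Gamma^+\setminus\{1\}$ is \emph{composite} if it is a product of two elements of $\Gamma^+\setminus\{1\}$, and \emph{prime} otherwise. The set of primes is $\PP$. Put $\mu(1)=1$ and, for $\gamma\ne1$,
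$$
\mu(\gamma)=\sum_{k\ge1}(-1)^k\,\#\bigl\{(\gamma_1,\dots,\gamma_k)\in(\Gamma^+\setminus\{1\})^k:\ \gamma_1\cdots\gamma_k=\gamma\bigr\}.
$$
We also write $\mu(a,b)=\mu(a^{-1}b)$ if $a\le b$, and $\mu(a,b)=0$ otherwise.
\end{definition}

In particular $\mu=-1$ on primes. The main estimate of the paper is the following.

\begin{proposition}\label{prop:sum}
For all sufficiently large $r$, each element of $\Gamma^+$ has finitely many factorizations, and
$$
\sum_{\gamma\in\Gamma^+}|\mu(\gamma)|\,\ell(\gamma)\,e^{-(n-1)\ell(\gamma)}<\infty .
$$
The contribution of the composite elements to this sum tends to $0$ as $r\to\infty$.
\end{proposition}

For $a\le b$, let $R(a,b)\subset T^1\Hyp^n$ be the set of unit vectors tangent to a geodesic running from $aA$ to $bB$ and based between $aP^-$ and $bP^+$. These regions form a signed decomposition of the unit tangent bundle.

\begin{theorem}\label{thm:abstract}
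For all sufficiently large $r$ and almost every $w\in T^1\Hyp^n$,
$$
-\sum_{a\le b}\mu(a,b)\,\mathbf 1_{R(a,b)}(w)=1,
$$
and only finitely many terms are non-zero.
\end{theorem}

The measure of $R(a,b)$ depends on a single length. This leads to our main result.

\begin{theorem}\label{thm:main}
For every $M$ and $v$ as above there is $r_0$ such that, for all $r\ge r_0$,
\begin{align}
\Vol(M)&=-\sum_{\gamma\in\Gamma^+}\mu(\gamma)\,F_n(\ell(\gamma)),\label{eq:BK}\\
b_n(r)&=-\sum_{\gamma\in\Gamma^+\setminus\{1\}}\mu(\gamma)\,b_n(\ell(\gamma)).\label{eq:Bas}
\end{align}
Both series converge absolutely.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The functions $F_n$ and $b_n$ are the classical ones. Each coefficient $\mu(\gamma)$ is determined by finitely many inclusions between round balls.
\item The classical identities have the same form, with the lifts of the boundary in place of the translates of $P^\pm$. The lifts separating two given ones are totally ordered. The M\"obius function is then $-1$ on adjacent pairs and $0$ on all other pairs of distinct lifts.
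\item There are two differences from the Luo--Tan identity. Our series depend on the auxiliary data $(v,r)$, and their coefficients are not asserted to have constant sign. We do not know whether closed manifolds of dimension at least three satisfy an identity with positive terms and no auxiliary choice.
\item The treatment of overlaps is close in spirit to the cluster method of Goulden and Jackson \cite{GJ} for counting words with forbidden patterns.
\end{enumerate}
\end{remark}

Normalizations of $F_n$ vary in the literature, so we fix ours. Let $\sigma$ be the volume of the unit sphere $\mathbb S^{n-1}$, and $\omega$ the volume of the unit ball in $\mathbb R^{n-1}$. Take two hyperplanes at distance $\ell$. Then $\sigma F_n(\ell)$ is the Liouville measure of the set of unit vectors tangent to geodesic arcs running from the first hyperplane to the second. The next statement goes back to \cite{BK,Cal,MM}; we include a short proof.

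\begin{proposition}\label{prop:F}
With $\rho=e^{-\ell}$,
$$
F_n(\ell)=\frac{\omega}{\sigma}\int_{\{y\in\mathbb R^{n-1}:\,|y|<\rho\}}
\log\left(\frac{\rho\,(1-|y|^2)}{\rho^2-|y|^2}\right)\left(\frac{2}{1-|y|^2}\right)^{n-1}dy .
$$
For $\ell\ge1$, the functions $F_n(\ell)$ and $b_n(\ell)$ are comparable to $\ell e^{-(n-1)\ell}$ and $e^{-(n-1)\ell}$ respectively, with constants depending only on $n$.
\end{proposition}

In low dimensions we obtain closed forms. Here $\mathcal L$ is the Rogers dilogarithm.

\begin{corollary}\label{cor:low}
Let $r\ge r_0$. If $M$ is any closed or cusped hyperbolic $3$-manifold, then
$$
\Vol(M)=-\pi\sum_{\gamma\in\Gamma^+}\mu(\gamma)\,\frac{1+\ell(\gamma)}{e^{2\ell(\gamma)}-1}.
$$
If $M$ is a surface, then
$$
\pi^2|\chi(M)|=-\sum_{\gamma\in\Gamma^+}\mu(\gamma)\,\mathcal L\left(\frac1{\cosh^2(\ell(\gamma)/2)}\right).
$$
\end{corollary}

The primes account for asymptotically all of the volume. This gives a limit formula with positive terms, and a counting bound.

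\begin{corollary}\label{cor:primes}
We have
$$
\Vol(M)=\lim_{r\to\infty}\ \sum_{p\in\PP}F_n(\ell(p)).
$$
Moreover, there is a constant $C_n$ depending only on $n$ such that, for all sufficiently large $r$ and all $L\ge r$,
$$
\#\{p\in\PP:\ \ell(p)\le L\}\le C_n\Vol(M)\,\frac{e^{(n-1)L}}{L}.
$$
\end{corollary}

\subsection{Organization}

Section~\ref{sec:setup} describes how a geodesic meets the translates of the three hyperplanes. Section~\ref{sec:abstract} deduces Theorem~\ref{thm:abstract} from Propositions~\ref{prop:sum} and~\ref{prop:F}. Section~\ref{sec:measure} proves Proposition~\ref{prop:F} and Theorem~\ref{thm:main}, and Section~\ref{sec:appl} proves the corollaries. Proposition~\ref{prop:sum} is proved in Section~\ref{sec:convergence}, using only Sections~\ref{sec:setup} and~\ref{sec:two}.

\section{Preliminaries and setup}\label{sec:setup}

\subsection{Notation}

The following symbols are used from now on.

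\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Symbol} & {\bf Meaning}\\
\hline
$d$ & $n-1$\\
$\eps$ & $e^{-r/2}$\\
$|\gamma|$ & $\dist(o,\gamma o)$\\
$\delta$ & $\min_{\gamma\ne1}|\gamma|$, a positive number\\
$Q_a$ & the set $aA\times aB$ of lines through the gate $a$\\
$s_a,\ t_a,\ u_a$ & the times at which such a line crosses $aP^-,\ aP^0,\ aP^+$\\
$\OO,\ \theta$ & the overlaps and their total weight (Section~\ref{sec:overlaps})\\
\hline
\end{tabular}
\end{center}

The letter $C$, and the constants implicit in $O(\cdot)$ and $\asymp$, may depend on $n$, $\Gamma$ and $o$, but never on $r$. We always assume that $r$ is large.

A \emph{line} is an oriented geodesic of $\Hyp^n$, parametrized by arc length up to translation. We identify it with its pair of endpoints $(x,y)$. In either conformal model, the Liouville measure is $d\lambda\,dt$, where
$$
d\lambda=\frac{2^d\,dx\,dy}{|x-y|^{2d}};
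$$
see \cite{Nic,VY}. The total measure of $T^1M$ is $\sigma\Vol(M)$. We use Hopf's theorem that the geodesic flow on $T^1M$ is ergodic \cite{Hop}.

When intervals of the order are finite, $\mu(a,b)$ is the M\"obius function of the order, by P.~Hall's formula \cite{Rot}. That is, it is the inverse of the incidence matrix. In particular,
\begin{equation}\label{eq:mob}
\sum_{a\le c\le b}\mu(a,c)=\sum_{a\le c\le b}\mu(c,b)=0\qquad\text{whenever }a<b.
\end{equation}

\subsection{Gates along a line}

We think of each $a\in\Gamma$ as a \emph{gate}. A line \emph{passes through} $a$ if it belongs to $Q_a$, and it does so at time $t_a$. Note that $s_a<t_a<u_a$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item If a line passes through $a$, its tangent vector at time $t_a$ is within $C\eps$ of $av$. If it also passes through $b\ne a$, then $|t_b-t_a|=|a^{-1}b|+O(\eps)\ge\delta/2$.
\item Suppose that a line passes through $1$ and later through $\gamma$. Then $\gamma B$, seen from $o$, has angular radius at most $C\eps e^{-|\gamma|}$. For every $z\in\gamma B$, the ray $[o,z)$ passes within distance $1$ of $\gamma o$.
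\item If $\gamma\in\Gamma^+\setminus\{1\}$, then $Q_1\cap Q_\gamma=A\times\gamma B$. Every line in this set passes through $1$ before $\gamma$, and
\begin{equation}\label{eq:ell}
\ell(\gamma)=r+|\gamma|+O(\eps).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the ball model centered at $o$, the sets $A$ and $B$ are antipodal caps of angular radius $2\arctan\eps$. This gives the first statement. The second follows from the triangle inequality.

(2) Let $\phi$ be the angle at $\gamma o$ between $\gamma v$ and the direction of $o$. By (1), and since $|\gamma|\ge\delta$, we have $\phi=\pi-O(\eps)$. We may assume that $\phi\ge3\pi/4$. The distance $h$ from $o$ to the half-space over $\gamma B$ satisfies
$$
\sinh h=\cosh|\gamma|\,\sinh\tfrac r2-\sinh|\gamma|\,\cosh\tfrac r2\,\cos\phi\ \ge\ \tfrac12\sinh\bigl(|\gamma|+\tfrac r2\bigr).
$$
The angular radius of $\gamma B$ is $2\arctan e^{-h}$, which gives the first statement. For $z\in\gamma B$, the triangle with vertices $o,\gamma o,z$ has an angle of at least $\pi/2$ at $\gamma o$. So $\gamma o$ is within $\log(1+\sqrt2)<1$ of the opposite side.

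(3) The first equality is the definition of $\Gamma^+$. Consider the line in $A\times\gamma B$ that is perpendicular to both $P^-$ and $\gamma P^+$. By (1), on this line both $t_1-s_1$ and $u_\gamma-t_\gamma$ equal $r/2+O(\eps)$. Hence
$$
\ell(\gamma)=r+(t_\gamma-t_1)+O(\eps).
$$
Since $\ell(\gamma)\ge r$ and $|t_\gamma-t_1|\ge\delta/2$, we get $t_\gamma>t_1$, and then \eqref{eq:ell}. The function $t_\gamma-t_1$ is continuous and nowhere zero on the connected set $A\times\gamma B$. It is therefore positive throughout.
\end{proof}

The next property holds for every line, and it is what makes the M\"obius function useful here.

\begin{lemma}\label{lem:convex}
If a line passes through $a$ and $b$, and $a\le c\le b$, then it passes through $c$, at a time $t_c\in[t_a,t_b]$. In particular, intervals of the order are finite.
\end{lemma}

\begin{proof}
If the line is $(x,y)$, then $x\in aA\subset cA$ and $y\in bB\subset cB$. The order of the times is given by Lemma~\ref{lem:geom}(3). Distinct gates are met at times at least $\delta/2$ apart, so there are finitely many such $c$.
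\end{proof}

Factorizations of $\gamma$ correspond to chains from $1$ to $\gamma$. So the first assertion of Proposition~\ref{prop:sum} holds, and $\mu$ is well defined.

\subsection{Overlaps}\label{sec:overlaps}

Call $\gamma\in\Gamma\setminus\Gamma^+$ an \emph{overlap} if some line passes through $1$ and later through $\gamma$. Let $\OO$ be the set of overlaps. If a line passes through $a$ and later through $b$, then either $a<b$ or $a^{-1}b\in\OO$. By Lemma~\ref{lem:convex},
\begin{equation}\label{eq:consec}
a^{-1}b\in\PP\cup\OO\qquad\text{if $a$ and $b$ are consecutive gates on a line.}
\end{equation}
In the ball model, $|x-y|\asymp1$ on $Q_1$. Hence $\lambda(Q_1)\asymp e^{-dr}$, and Lemma~\ref{lem:geom}(2) gives
\begin{equation}\label{eq:upper}
\lambda(Q_1\cap Q_\gamma)\le C\,\lambda(Q_1)\,e^{-d|\gamma|}\qquad\text{for }\gamma\in\Gamma^+\cup\OO .
\end{equation}
Define
$$
\theta=\theta(r)=\sum_{\gamma\in\OO}(1+|\gamma|)\,e^{-d|\gamma|}.
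$$

\begin{lemma}\label{lem:overlap}
We have $\theta(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:count}
\#\{\gamma\in\OO:\ k\le|\gamma|<k+1\}\le Ce^{(d-1)k}\qquad(k=0,1,2,\dots).
\end{equation}
An overlap satisfies $\gamma B\not\subset B$ or $\gamma^{-1}A\not\subset A$.

In the first case, $\gamma B$ meets both $B$ and its complement, so it contains a point $z\in\partial B$. By Lemma~\ref{lem:geom}(2), $\gamma o$ is within distance $1$ of $[o,z)$. The $(d-1)$-sphere $\partial B$ can be covered by $Ce^{(d-1)k}$ caps of angular radius $e^{-k}$. For each cap, consider the points at distance between $k$ and $k+1$ from $o$ that lie within distance $1$ of a ray into the cap. They form a set of bounded diameter. Such a set contains at most $C$ points of the $\delta$-separated orbit $\Gamma o$.

In the second case, reverse the direction of all lines and apply the same argument to $\gamma^{-1}$ and $\partial A$. This proves \eqref{eq:count}.

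It follows that the elements with $|\gamma|\ge k$ contribute at most $C(k+2)e^{-k}$ to $\theta$, uniformly in $r$. It remains to show that a fixed $\gamma$ is not an overlap once $r$ is large.

Suppose that $\gamma$ is an overlap for arbitrarily large $r$. Letting $r\to\infty$ in Lemma~\ref{lem:geom}(1), we find that $\gamma v$ is the image of $v$ under the geodesic flow at time $|\gamma|>0$. Then $\gamma P^\pm$ is perpendicular to the geodesic of $v$ at time $|\gamma|\pm r/2$. So $\gamma\in\Gamma^+$ for every $r$, a contradiction.
\end{proof}

\section{The signed decomposition}\label{sec:abstract}

In this section we prove Theorem~\ref{thm:abstract}. Call a gate on a line \emph{separating} if it is comparable with every other gate on that line.

\begin{lemma}\label{lem:generic}
Almost every line has the following properties.
\begin{enumerate}
\item Each gate on the line is incomparable with only finitely many others on the line.
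\item The line passes through infinitely many gates in both directions, and at least one of them is separating.
\item For each gate $a$ on the line, only finitely many gates $b$ on the line have $\mu(a,b)\ne0$ or $\mu(b,a)\ne0$.
\item For almost every $t$, only finitely many pairs of gates on the line satisfy $\mu(a,b)\ne0$ and $s_a<t<u_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a line through $1$, the gates incomparable with $1$ belong to $\OO\cup\OO^{-1}$. By \eqref{eq:upper} and the invariance of $\lambda$, the integral over $Q_1$ of their number is at most $C\theta\lambda(Q_1)$. This is finite, and (1) follows because $\Gamma$ is countable.

By Lemma~\ref{lem:overlap} we may assume that $C\theta<1$. The gate $1$ is then separating for a set of lines of positive measure. Ergodicity gives (2).

By Proposition~\ref{prop:sum}, \eqref{eq:ell} and \eqref{eq:upper}, the sum $\sum_\gamma|\mu(\gamma)|\,\lambda(Q_1\cap Q_\gamma)$ is finite. Since $\mu$ takes integer values, (3) follows.

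Finally, integrate $\sum_{a\le b}|\mu(a,b)|\mathbf 1_{R(a,b)}$ over a fundamental domain for $\Gamma$ in $T^1\Hyp^n$. Each orbit of pairs $a\le b$ contains exactly one pair $(1,\gamma)$, and pairs have trivial stabilizer. So the integral equals
$$
\sigma\sum_{\gamma\in\Gamma^+}|\mu(\gamma)|\,F_n(\ell(\gamma)).
$$
This is finite by Propositions~\ref{prop:sum} and~\ref{prop:F}, which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Fix a line as in Lemma~\ref{lem:generic}. List its gates in order as $(a_i)_{i\in\mathbb Z}$, with $a_0$ separating. Write $\mu_{ij}=\mu(a_i,a_j)$. Then $\mu_{ii}=1$, and $\mu_{ij}=0$ for $i>j$.

{\bf Rows and columns.} We claim that
\begin{equation}\label{eq:rows}
\sum_j\mu_{ij}=0\ \text{ for every }i,\qquad \sum_i\mu_{ij}=0\ \text{ for every }j .
\end{equation}
Fix $i$. By Lemma~\ref{lem:generic}(1) and (3), we can choose $m$ so large that $a_j<a_m$ whenever $\mu_{ij}\neq0$. By Lemma~\ref{lem:convex}, the whole interval from $a_i$ to $a_m$ lies on our line. Hence
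$$
\sum_j\mu_{ij}=\sum_{a_i\le c\le a_m}\mu(a_i,c),
$$
which vanishes by \eqref{eq:mob}. The column sums are treated in the same way.

{\bf Pairs straddling a given time.} Put
$$
c_k=\sum_{i\le k<j}\mu_{ij}.
$$
This is a finite sum by Lemma~\ref{lem:generic}(4). By \eqref{eq:rows},
$$
c_k-c_{k-1}=\sum_{j>k}\mu_{kj}-\sum_{i<k}\mu_{ik}=(-1)-(-1)=0,
$$
so $c_k$ does not depend on $k$.

Suppose that $i<0<j$. Then $a_i<a_0<a_j$, and $a_0$ is comparable with every element between $a_i$ and $a_j$. Inserting or deleting $a_0$ matches the chains from $a_i$ to $a_j$ of even length with those of odd length. Hence $\mu_{ij}=0$. It follows that $c_0=\sum_{j>0}\mu_{0j}=-1$, and so $c_k=-1$ for all $k$.

{\bf Conclusion.} Let $w$ be the tangent vector to the line at a time $t$ as in Lemma~\ref{lem:generic}(4). For gates $a\le b$ on the line,
$$
\mathbf 1_{R(a,b)}(w)=\mathbf 1_{\{s_a<t<t_a\}}+\mathbf 1_{\{t_a\le t<t_b\}}+\mathbf 1_{\{t_b\le t<u_b\}} .
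$$
No other region $R(a,b)$ contains $w$. Multiply by $\mu(a,b)$ and sum over all pairs. The first indicator depends only on $a$ and the third only on $b$, so both contribute $0$ by \eqref{eq:rows}. The second contributes $c_k=-1$, where $t_{a_k}\le t<t_{a_{k+1}}$.
\end{proof}

\section{Measuring the regions}\label{sec:measure}

\subsection{Two hyperplanes}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Work in the upper half-space. We may take the two hyperplanes to be the hemispheres $P_1,P_2$ of radii $1$ and $\rho$ centered at $0$. The lines running from $P_1$ to $P_2$ form the set $D_1\times D_2$, where $D_1=\{|x|>1\}$ and $D_2=\{|y|<\rho\}$. For $|y|<1$,
\begin{equation}\label{eq:inner}
\int_{D_1}\frac{2^d\,dx}{|x-y|^{2d}}=\omega\left(\frac{2}{1-|y|^2}\right)^{d}.
\end{equation}
Indeed, both sides define volume forms invariant under the M\"obius group of the unit ball, and they agree at $y=0$. In the Poincar\'e metric of the unit ball, $D_2$ has radius $\log\coth(\ell/2)$. Therefore
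\begin{equation}\label{eq:mass}
\lambda(D_1\times D_2)=\omega\, b_n(\ell).
\end{equation}

Consider a line $(x,y)\in D_1\times D_2$. Let $\psi_i$ be its angle with the normal to $P_i$, and let $\tau_i$ be the time at which it enters the horoball centered at $y$ and tangent to $P_i$. The two horoballs have Euclidean diameters $1-|y|^2$ and $(\rho^2-|y|^2)/\rho$. Thus
$$
\tau_2-\tau_1=\log\frac{\rho\,(1-|y|^2)}{\rho^2-|y|^2}.
$$
Now move $y$ to $\infty$ and $P_i$ to the unit hemisphere. The line becomes the vertical line over a point $x'$ of the unit ball. It meets the hemisphere at height $\sqrt{1-|x'|^2}=\cos\psi_i$, and the horoball at height $1$. So the length of the line between $P_1$ and $P_2$ is
$$
\tau_2-\tau_1+\log\cos\psi_2-\log\cos\psi_1 .
$$
The same coordinates show that $\log\cos\psi_1$ is integrable on $D_1\times D_2$. For fixed $y$, the measure in $x$ becomes a multiple of Lebesgue measure on the unit ball, where $\log(1-|x'|^2)$ is integrable.

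Apply the reflection exchanging $P_1$ and $P_2$, and then reverse the line. This map preserves $D_1\times D_2$ and $\lambda$, and it exchanges $\psi_1$ and $\psi_2$. The integrals of the last two terms therefore cancel. Integrating $\tau_2-\tau_1$ with the help of \eqref{eq:inner} gives the formula for $F_n$.

After the substitution $y=\rho z$, the logarithm becomes
$$
\ell+\log\frac{1-\rho^2|z|^2}{1-|z|^2}.
$$
The second term is non-negative and has bounded integral over $|z|<1$. This gives the estimate for $F_n$. The estimate for $b_n$ follows from the same substitution in the integral of \eqref{eq:inner} over $D_2$.
\end{proof}

Combining \eqref{eq:mass} with \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:box}
\lambda(A\times\gamma B)\asymp e^{-dr}e^{-d|\gamma|}\qquad\text{for }\gamma\in\Gamma^+ .
\end{equation}

\subsection{The two identities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
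Absolute convergence follows from Propositions~\ref{prop:sum} and~\ref{prop:F}. Integrate the equality of Theorem~\ref{thm:abstract} over a fundamental domain for $\Gamma$, and unfold as in the proof of Lemma~\ref{lem:generic}(4). The region $R(1,\gamma)$ has measure $\sigma F_n(\ell(\gamma))$, so we get \eqref{eq:BK}.

By \eqref{eq:rows}, almost every line in $Q_1$ satisfies $\sum_{\gamma\in\Gamma^+}\mu(\gamma)\mathbf 1_{A\times\gamma B}=0$. Integrating over $Q_1$ and using \eqref{eq:mass} gives $\sum_{\gamma\in\Gamma^+}\mu(\gamma)\,b_n(\ell(\gamma))=0$. This is \eqref{eq:Bas}.
\end{proof}

\section{Closed forms and applications}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
For $n=3$ we have $\omega=\pi$ and $\sigma=4\pi$. Substitute $\xi=(\rho^2-|y|^2)/(1-|y|^2)$ in Proposition~\ref{prop:F}. This gives
$$
F_3(\ell)=\frac{\pi}{1-\rho^2}\int_0^{\rho^2}\log\frac{\rho}{\xi}\,d\xi=\pi\,\frac{1+\ell}{e^{2\ell}-1},
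$$
the closed form found by Masai and McShane \cite{MM}, in our normalization.

For $n=2$, Bridgeman \cite{Bri} computed that $2\pi F_2(\ell)=4\,\mathcal L(1/\cosh^2(\ell/2))$. The area of $M$ is $2\pi|\chi(M)|$. Both formulas now follow from \eqref{eq:BK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Since $\mu=-1$ on primes, \eqref{eq:BK} can be written as
$$
\sum_{p\in\PP}F_n(\ell(p))=\Vol(M)+F_n(r)+\sum_{\gamma\text{ composite}}\mu(\gamma)F_n(\ell(\gamma)).
$$
By Propositions~\ref{prop:sum} and~\ref{prop:F}, the last two terms tend to $0$ as $r\to\infty$. This proves the limit formula.

In particular, the left-hand side is at most $2\Vol(M)$ for large $r$. The function $\ell e^{-d\ell}$ is decreasing for $\ell\ge1$. So every prime with $\ell(p)\le L$ contributes at least a dimensional constant times $Le^{-dL}$, and the counting bound follows.
\end{proof}

\section{Absolute convergence}\label{sec:convergence}

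It remains to prove the estimates in Proposition~\ref{prop:sum}. For $X\subset\Gamma$ put
$$
N(X)=\sum_{\gamma\in X}e^{-d|\gamma|},\qquad N'(X)=\sum_{\gamma\in X}|\gamma|\,e^{-d|\gamma|}.
$$
Thus $\theta=N(\OO)+N'(\OO)$.

Call a factorization $\gamma=\gamma_1\cdots\gamma_k$ in $\Gamma$ \emph{aligned} if some line passes through the gates $1,\ \gamma_1,\ \gamma_1\gamma_2,\ \dots,\ \gamma$ in this order. Factors equal to $1$ are allowed. By Lemma~\ref{lem:geom}(1), an aligned factorization satisfies $|\gamma|\ge\sum_i(|\gamma_i|-C\eps)$. For large $r$ we therefore have
\begin{equation}\label{eq:aligned}
e^{-d|\gamma|}\le\prod_{i=1}^k2e^{-d|\gamma_i|},\qquad \max_i|\gamma_i|\le|\gamma|\le\sum_{i=1}^k|\gamma_i| .
\end{equation}

\subsection{The weight of the primes}

The sets $A\times pB$, for $p\in\PP$, need not be disjoint. We compare them with a disjoint subfamily, to which the argument behind Kac's return time formula \cite{Kac} applies.

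\begin{lemma}\label{lem:primes}
For large $r$ we have $N(\PP)\le C$ and $N'(\PP)\le Ce^{dr}$.
\end{lemma}

\begin{proof}
Call a prime $p$ \emph{regular} if, on every line of $A\times pB$, it is the next gate after $1$. Let $\PP_0$ be the set of regular primes. The sets $A\times pB$ with $p\in\PP_0$ are disjoint subsets of $Q_1$. By \eqref{eq:box}, $N(\PP_0)\le C$.

For $p\in\PP_0$, consider the vectors tangent to lines of $A\times pB$ at times in $(t_1,t_p)$. Such a vector determines the last gate before it and the first gate after it. So these sets, together with all their $\Gamma$-translates, are pairwise disjoint. Their measures add up to at most $\sigma\Vol(M)$. Since $t_p-t_1\ge|p|/2$, it follows from \eqref{eq:box} that $N'(\PP_0)\le Ce^{dr}$.

Now let $p$ be a prime that is not regular. Choose a line on which some gate lies strictly between $1$ and $p$. There are two cases.
\begin{enumerate}
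\item All gates strictly between $1$ and $p$ belong to $\OO$. Let $b$ be the last one. Then $p=b\,(b^{-1}p)$ with $b\in\OO$, and $b^{-1}p\in\PP\cup\OO$ by \eqref{eq:consec}.
\item Some gate strictly between $1$ and $p$ belongs to $\Gamma^+$. Let $b$ be the first such gate. By Lemma~\ref{lem:convex}, $b$ is prime. Since $p$ is prime, $b^{-1}p\notin\Gamma^+$, and so $b^{-1}p\in\OO$.
\end{enumerate}
In both cases $p$ has an aligned factorization with one factor in $\OO$ and the other in $\PP\cup\OO$.

Let $\PP_T$ be the finite set of primes with $|p|\le T$. By \eqref{eq:aligned}, the two factors of such a prime also have norm at most $T$, and
\begin{align*}
N(\PP_T)&\le C+8\theta\,\bigl(N(\PP_T)+\theta\bigr),\\
N'(\PP_T)&\le Ce^{dr}+8\theta\,\bigl(N'(\PP_T)+N(\PP_T)+\theta\bigr).
\end{align*}
By Lemma~\ref{lem:overlap} we may assume that $8\theta\le1/2$. The first inequality then bounds $N(\PP_T)$, and the second bounds $N'(\PP_T)$, independently of $T$. Let $T\to\infty$.
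\end{proof}

\subsection{The weight of the composite elements}

Write $\mathcal Q=\{1\}\cup\PP\cup\OO$.

\begin{lemma}\label{lem:expand}
For $\gamma\in\Gamma^+$, the integer $|\mu(\gamma)|$ is at most the number of aligned factorizations
\begin{equation}\label{eq:word}
\gamma=q_0\,\kappa_1\,q_1\cdots\kappa_k\,q_k,\qquad k\ge0,\quad q_i\in\mathcal Q,\quad\kappa_i\in\OO .
\end{equation}
If $\gamma$ is composite, every such factorization has $k\ge1$.
\end{lemma}

\begin{proof}
Choose a line in $A\times\gamma B$. Let $1=a_0,a_1,\dots,a_m=\gamma$ be all its gates from $1$ to $\gamma$, in order. Define four matrices with entries in $\{0,1\}$, indexed by $0,\dots,m$:
\begin{itemize}
\item $\zeta_{ij}=1$ exactly when $a_i\le a_j$;
\item $Z_{ij}=1$ exactly when $i\le j$;
\item $S_{ij}=1$ exactly when $j=i+1$;
\item $E_{ij}=1$ exactly when $i<j$ and $a_i^{-1}a_j\in\OO$.
\end{itemize}
By Lemma~\ref{lem:convex}, the whole interval from $1$ to $\gamma$ occurs among the $a_i$. Hence $\mu(\gamma)=(\zeta^{-1})_{0m}$.

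We have $\zeta=Z-E$ and $Z^{-1}=I-S$. Since $E$ is strictly upper triangular,
$$
\zeta^{-1}=\sum_{k\ge0}(I-S)\bigl(E(I-S)\bigr)^k,
$$
and the sum is finite. Thus $|\mu(\gamma)|$ is at most the $(0,m)$ entry of $\sum_k(I+S)(E(I+S))^k$.

This entry counts paths from $0$ to $m$ that alternate between two kinds of step. A step of the first kind either stays in place or moves to the next gate. By \eqref{eq:consec}, it multiplies the current gate on the right by an element of $\mathcal Q$. A step of the second kind multiplies it by an element of $\OO$. Distinct paths give distinct aligned factorizations of the form \eqref{eq:word}.

The last assertion holds because $\mathcal Q$ contains no composite element.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Put $K=2N(\mathcal Q)$. By Lemmas~\ref{lem:overlap} and~\ref{lem:primes}, we have $K\le C$ and $N'(\mathcal Q)\le Ce^{dr}$. Take $r$ so large that $4K\theta\le1$. By Lemma~\ref{lem:expand} and \eqref{eq:aligned},
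$$
\sum_{\gamma\text{ composite}}|\mu(\gamma)|\,e^{-d|\gamma|}\le\sum_{k\ge1}K^{k+1}(2\theta)^k\le C\theta .
$$
Bounding $|\gamma|$ by the sum of the norms of its factors, we get in the same way
$$
\sum_{\gamma\text{ composite}}|\mu(\gamma)|\,|\gamma|\,e^{-d|\gamma|}
\le\sum_{k\ge1}\Bigl(2(k+1)N'(\mathcal Q)K^{k}+kK^{k+1}\Bigr)(2\theta)^k\le C\theta e^{dr}.
$$
By \eqref{eq:ell}, $\ell(\gamma)e^{-d\ell(\gamma)}\le Ce^{-dr}(r+|\gamma|)e^{-d|\gamma|}$. Therefore
$$
\sum_{\gamma\text{ composite}}|\mu(\gamma)|\,\ell(\gamma)\,e^{-d\ell(\gamma)}\le C\theta\,(re^{-dr}+1),
$$
which tends to $0$ as $r\to\infty$ by Lemma~\ref{lem:overlap}. The primes contribute at most $Ce^{-dr}\bigl(rN(\PP)+N'(\PP)\bigr)\le C$, and the identity element contributes $re^{-dr}$. The full sum is therefore finite.
\end{proof}

\end{document}
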